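\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\gin}{Gin}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\newcommand{\To}{\longrightarrow}

\begin{document}
\title[Generic initial ideals and top degrees]{Generic initial ideals, top degrees of local cohomology and reduction number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
N.~V.~Trung proved that the partial regularities and the reduction number of $S/I$ are preserved by the reverse lexicographic generic initial ideal. We find all relations between the top degrees of the individual local cohomology modules of $S/I$, those of $S/\gin(I)$, and the reduction number. Up to a translation, we also solve this problem for prime ideals, where height two suffices.
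\end{abstract}
\maketitle

\section*{Introduction}

Let $S=k[x_1,\ldots,x_n]$, where $k$ is an infinite field of any characteristic. Write $\delta(M)$ for the top degree of an artinian graded module $M$, with $\delta(0)=-\infty$. For a finitely generated graded $S$-module $M$, let $H^i(M)$ be its local cohomology with support in the maximal graded ideal, and put
$$a_i(M)=\delta(H^i(M)),\qquad \rho_i(M)=a_i(M)+i.$$
Let $I\neq0$ be a homogeneous ideal with $d=\dim S/I\ge1$. All initial ideals are taken in the reverse lexicographic order. We study the numbers
$$e_i=\rho_i(S/I),\qquad f_i=\rho_i(S/\gin(I))\qquad(0\le i\le d)$$
together with the reduction number $r=r(S/I)$, which is the least top degree of a quotient of $S/I$ of finite length by $d$ linear forms. We call $(e;f;r)$ the {\em triple} of $S/I$.

The theorem of Bayer and Stillman [BS] says that $\max e_i=\max f_i$. Trung [T2, Corollary 1.4 and Theorem 4.3] proved that for every $t$,
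$$\max_{i\le t}e_i=\max_{i\le t}f_i,\qquad \max_{i\le t}(e_i-i)=\max_{i\le t}(f_i-i),$$
and that $r(S/I)=r(S/\gin(I))$. Bayer, Charalambous and Popescu [BCP] showed that extremal Betti numbers are preserved. In our notation: if $f_i>f_j$ for {\em all} $j<i$, then $e_i=f_i$ and the top pieces of the two $i$th local cohomology modules have the same dimension. The possible extremal Betti numbers in characteristic zero were found in [HSV]. Sbarra [Sb] proved that $e_i\le f_i$ always holds. Herzog and Sbarra [HS] showed that all Hilbert functions of local cohomology are preserved exactly when $S/I$ is sequentially Cohen-Macaulay; see [SS], [CD] for refinements. Further results on reduction numbers of initial ideals are in [C], [T3], [HT].

For a general ideal these results do not decide whether $e_i=f_i$ at an index which is not extremal. We show that only the preceding index matters: if $f_i>f_{i-1}$, then $e_i=f_i$ and the top pieces have the same dimension (Theorem 1.3). Our main result says that, apart from conditions on small values, this is the only new relation.\medskip

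\noindent{\bf Theorem 3.1.} {\em Let $d\ge1$, $e_i,f_i\in\mathbb Z\cup\{-\infty\}$ for $0\le i\le d$, and $r\in\mathbb Z$. Then $(e;f;r)$ is the triple of a $d$-dimensional standard graded $k$-algebra if and only if\par\smallskip
{\rm (i)} $e_0=f_0$, $e_1=f_1$, and $e_i\le f_i\le\max\{e_i,f_{i-1}\}$ for $2\le i\le d$,\par\smallskip
{\rm (ii)} $e_d\ge0$ and $f_d\le r\le\max\{e_0,\ldots,e_d\}$,\par\smallskip
{\rm (iii)} whenever $i<d$ and $f_i\ne-\infty$, we have $f_i\ge1$ and $r\ge1$, and also $f_{i+1}\ge1$ if $e_i=-\infty$.}\medskip

The two displayed equalities of Trung follow from (i) by induction on $t$. The algebras constructed for Theorem 3.1 are non-reduced and have many generators, so one may ask what remains true for prime ideals in a fixed number of variables. We answer this up to adding a constant $m$ to all entries of the triple.\medskip

\noindent{\bf Corollary 4.2.} {\em Let $d\ge2$. Some translate of $(e;f;r)$ is the triple of a domain if and only if {\rm (i)} holds, $f_d\le r\le\max e_i$, $e_0=-\infty$, $e_d\neq-\infty$, and $f_i\ne-\infty$ implies $f_{i+1}\ne-\infty$ for $i<d$. In this case the translate by any large $m$ comes from a prime ideal of height two.}\medskip

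This is a consequence of Theorem 4.1, which describes, up to translation, the top degrees of local cohomology of all general linear sections of a locally Cohen-Macaulay variety simultaneously.

Both constructions rest on modules of finite length on which {\em general} linear forms have Koszul homology in the same top degrees as prescribed {\em special} forms. We obtain them as sections of vector bundles on Schubert varieties. Taking sections of a family of complexes is a familiar device, used for instance to construct pure resolutions in [EFW], [ES]. The passage from modules to prime ideals of height two by Bourbaki sequences follows Evans and Griffith [EG] and Rao [R].

There are four sections. Section 1 proves the relations, and Section 2 constructs the modules of finite length. Theorem 3.1 is proved in Section 3, and Section 4 treats prime ideals. Standard facts on Gr\"obner bases and local duality can be found in [E].

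\section{Gr\"obner bases and consecutive local cohomology modules}

A linear form $y$ is {\em filter-regular} on $M$ if $0:_My$ has finite length. Given linear forms $y_1,y_2,\ldots$, we put
$$M^{(j)}=M/(y_1,\ldots,y_j)M,\qquad \overline M=M/H^0(M).$$
The forms are a filter-regular sequence on $M$ if $y_{j+1}$ is filter-regular on $M^{(j)}$ for all $j$. General linear forms, that is, those in a suitable non-empty Zariski open set, have this property. The following lemma is well known (cf.~[T1]).

\begin{Lemma}
Let $y$ be filter-regular on $M$. For $p\ge0$ there is an exact sequence
\begin{equation}\label{ses}
0\To H^p(M)/yH^p(M)\To H^p(M/yM)\To(0:_{H^{p+1}(M)}y)(-1)\To0.
\end{equation}
In particular,
\begin{equation}\label{ineq}
\rho_{p+1}(M)\le\rho_p(M/yM)\le\max\{\rho_p(M),\rho_{p+1}(M)\}.
\end{equation}
\end{Lemma}

\begin{proof}
Apply local cohomology to $0\to(M/0:_My)(-1)\to M\to M/yM\to0$. The map $H^p(M)\to H^p(M/0:_My)$ is onto for $p=0$ and bijective for $p>0$, which gives \eqref{ses}. For \eqref{ineq}, note that $y$ kills the top piece of $H^{p+1}(M)$.
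\end{proof}

The next lemma is implicit in [BCP] and [CS, Section 1]. We include a proof.

\begin{Lemma}
Assume that the variables $y_j=x_{n-j+1}$ form a filter-regular sequence on $R=S/I$, and put $G=S/\In(I)$. Then $H^0(R)$ and $H^0(G)$ have the same Hilbert function. For $1\le i\le d$ we have $\rho_i(G)=\rho_1(R^{(i-1)})$, and the top pieces of $H^i(G)$ and $H^1(R^{(i-1)})$ have the same dimension.
\end{Lemma}

\begin{proof}
Taking initial ideals commutes with adding $y_1,\ldots,y_j$ and with then forming the colon by a power of $y_{j+1}$ [BS, Lemma (2.2)], [E, Proposition 15.12]. Hence the $y_j$ are also filter-regular on $G$. Moreover, $R^{(j)}$ and $G^{(j)}$ have the same Hilbert function for $j\le d<n$, and so do $\overline{R^{(j)}}$ and $\overline{G^{(j)}}$. The case $j=0$ gives the first assertion.

Let $j<d$, $y=y_{j+1}$ and $B=\overline{R^{(j)}}$. Then $y$ is regular on $B$, and $\overline{B/yB}=\overline{R^{(j+1)}}$. By \eqref{ses} we have an exact sequence
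$$0\To(0:_{H^1(R^{(j)})}y)(-1)\To B/yB\To\overline{R^{(j+1)}}\To0.$$
There is a similar sequence for $G$. So the kernels of $y$ on $H^1(R^{(j)})$ and on $H^1(G^{(j)})$ have the same Hilbert function. These kernels contain the top pieces, which therefore have the same degree and dimension.

Finally, $\overline{G^{(j)}}$ is defined by monomials and $y$ is regular on it. So it is a polynomial ring $C[y]$, where $C$ is a quotient of $G^{(j+1)}$ by an ideal of finite length. Hence
$$H^{p+1}(G^{(j)})\cong H^p(G^{(j+1)})\otimes_ky^{-1}k[y^{-1}]\qquad(p\ge1).$$
It follows that $\rho_i(G)=\rho_1(G^{(i-1)})$, with top pieces of equal dimension.
\end{proof}

\begin{Theorem}
Assume that $x_n,\ldots,x_1$ is a filter-regular sequence on $R=S/I$, as is the case in generic coordinates. Put $G=S/\In(I)$, $e_i=\rho_i(R)$ and $f_i=\rho_i(G)$. Then\par\smallskip
{\rm (i)} $e_0=f_0$, $e_1=f_1$, and $e_i\le f_i\le\max\{e_i,f_{i-1}\}$ for $2\le i\le d$,\par\smallskip
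{\rm (ii)} if $i\le1$ or $f_i>f_{i-1}$, then $e_i=f_i$ and the top pieces of $H^i(R)$ and $H^i(G)$ have the same dimension.
\end{Theorem}

\begin{proof}
For $i\le1$ this is Lemma 1.2. Put $c_{p,j}=\rho_p(R^{(j)})$. By \eqref{ineq} and Lemma 1.2, for every $i\ge1$,
$$e_i=c_{i,0}\le c_{i-1,1}\le\cdots\le c_{1,i-1}=f_i.$$
Let $i\ge2$, $p\ge1$ and $p+j=i-1$. Then $c_{p,j}\le f_{i-1}$, so \eqref{ineq} gives $c_{p,j+1}\le\max\{f_{i-1},c_{p+1,j}\}$. Using this for $j=0,\ldots,i-2$ we obtain (i).

Suppose that $f_i>f_{i-1}$. Since $c_{p,j}<f_i$ and $c_{p+1,j}\le f_i$, both $H^p(R^{(j)})$ and $H^{p+1}(R^{(j)})$ vanish in degree $f_i-p$. So \eqref{ses} yields
$$H^p(R^{(j+1)})_{f_i-p}\cong H^{p+1}(R^{(j)})_{f_i-p-1}.$$
Composing these isomorphisms we get $H^1(R^{(i-1)})_{f_i-1}\cong H^i(R)_{f_i-i}$. Now (ii) follows from Lemma 1.2.
\end{proof}

From now on the linear forms $y_j$ are general. A general minimal reduction has the least reduction number [T2, Lemma 4.2]. Together with Lemma 1.2, this shows that the triple of $R=S/I$ is given by
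\begin{equation}\label{triple}
e_i=\rho_i(R),\quad f_0=e_0,\quad f_i=\rho_1(R^{(i-1)})\ \ (i\ge1),\quad r=\rho_0(R^{(d)}).
\end{equation}
In particular, it does not depend on the presentation of $R$. We use \eqref{triple} also to define $e_i(M)$, $f_i(M)$, $r(M)$ for a module $M$ of dimension at most $d$.

\begin{Lemma}
The triple of $R$ has the following properties.\par\smallskip
{\rm (i)} $e_d\ge0$ and $f_d\le r\le\max\{e_0,\ldots,e_d\}$.\par\smallskip
{\rm (ii)} If $i<d$ and $f_i\ne-\infty$, then $f_i\ge1$ and $r\ge1$.\par\smallskip
{\rm (iii)} If, in addition, $R$ has no associated prime of dimension $i$, then $f_{i+1}\ge1$.
\end{Lemma}

\begin{proof}
(i) The ring $k[y_1,\ldots,y_d]$ is a direct summand of its finite extension $R$ [Ho], so $e_d\ge0$. The other two inequalities, which go back to [T1], [T2], follow from \eqref{ineq} and \eqref{triple}.

(ii) If $r=0$, then $R=k[y_1,\ldots,y_d]$ and $f_i=-\infty$ for $i<d$. So $r\ge1$. Put $C=R$ if $i=0$, and $C=\overline{R^{(i-1)}}/(y_i)$ if $i\ge1$. By \eqref{ses}, $f_i=\delta(H^0(C))$. Since $\dim C>0$, the ideal $H^0(C)$ is proper and lives in positive degrees.

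(iii) The assumptions force $i\ge1$. Let $K^p(M)$ be the graded dual of $H^p(M)$. By local duality, $\dim K^p(M)\le p$, with equality if and only if $M$ has an associated prime of dimension $p$. Choose each $y_{j+1}$ filter-regular on all the modules $K^p(R^{(j)})$ as well. For $p\ge1$, the dual of \eqref{ses} shows that $\dim K^{p+1}(R^{(j)})\le p$ implies $\dim K^p(R^{(j+1)})\le p-1$. Starting from $\dim K^i(R)\le i-1$, we find that $H^1(R^{(i-1)})$ has finite length. It is non-zero, so $H^1(R^{(i)})\ne0$ by \eqref{ses} and Nakayama's lemma. If $i+1<d$, we are done by (ii).

Suppose that $i=d-1$ and $f_d=0$. Then $\overline{R^{(d-1)}}$ has regularity $0$, hence multiplicity one. So $B=\overline{R^{(d-2)}}$ has multiplicity one. As $H^1(B)$ has finite length, $B$ has no associated prime of dimension at most one. Thus $B$ is a finite torsion-free extension of rank one of the normal ring $k[y_{d-1},y_d]$, and is equal to it. This contradicts $H^1(B)\ne0$.
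\end{proof}

\section{Koszul homology of general linear forms}

We write $H_i(y_1,\ldots,y_j;N)$ for Koszul homology, graded so that the differentials have degree $0$.

\begin{Proposition}
Let $v\le w$ be integers and $\emptyset\ne\Lambda\subseteq\{1,\ldots,n\}$. Put $\kappa(j)=|\Lambda\cap\{1,\ldots,j\}|$. There is a graded $S$-module $N$ of finite length, living in degrees $v,\ldots,w$, such that for general $y_1,\ldots,y_n$ and $0\le j\le n$:\par\smallskip
{\rm (i)} if $i<\kappa(j)$, then $H_i(y_1,\ldots,y_j;N)$ vanishes outside degree $v+i$,\par\smallskip
{\rm (ii)} if $\kappa(j)\le i\le j$, then $H_i(y_1,\ldots,y_j;N)$ has top degree $w+i$.
\end{Proposition}

\begin{proof}
Put $V=S_1$. For a subspace $U\subseteq V^*$, the polynomial ring $\Sym U^*$ is a quotient of $S$. Let $D_U$ be its graded dual, shifted to have socle in degree $w$, and let
$$N_U=(D_U)_{\ge v}=\bigoplus_{l=v}^w(\Sym^{w-l}U^*)^*.$$
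Suppose that $y_1,\ldots,y_j$ span a space of dimension $p$ in $U^*$. After a change of basis, $p$ of these forms are variables of $\Sym U^*$ and the others act as zero. So $H_i(y_1,\ldots,y_j;D_U)=0$ for $i<p$. In degrees greater than $v+i$, the Koszul complexes of $N_U$ and $D_U$ agree at the positions $i-1,i,i+1$. Hence
\begin{equation}\label{low}
H_i(y_1,\ldots,y_j;N_U)_l=0\qquad(i<p,\ l>v+i).
\end{equation}
The socle of $N_U$ gives a non-zero class in the top Koszul homology of the $p$ variables. Multiplying it by exterior products of the other $j-p$ forms we get
\begin{equation}\label{high}
H_i(y_1,\ldots,y_j;N_U)_{w+i}\ne0\qquad(p\le i\le j).
\end{equation}

Fix a complete flag $V_1\subset\cdots\subset V_n=V^*$ and consider the Schubert variety
$$Y=\{U\subseteq V^*\mid\dim U=|\Lambda|,\ \dim(U\cap V_j)\ge\kappa(j)\text{ for all }j\}.$$
Call $y_1,\ldots,y_n$ {\em transversal} if $y_1,\ldots,y_j$ restrict to a basis of $V_j^*$ for every $j$. This is a non-empty open condition. For a transversal sequence, $y_1,\ldots,y_j$ span a space of dimension at least $\kappa(j)$ in $U^*$ for every $U\in Y$. Equality holds for the space $U_0\in Y$ spanned by vectors $\epsilon_l$, $l\in\Lambda$, where $0\ne\epsilon_l\in V_l$ is annihilated by $y_1,\ldots,y_{l-1}$.

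The modules $N_U$ are the fibres of a graded vector bundle $\mathcal N$ on $Y$ on which $S$ acts. Fix one transversal sequence. A complex of vector bundles which is exact at some position on every fibre is exact at that position. So by \eqref{low}, the Koszul complex of $y_1,\ldots,y_j$ on $\mathcal N$ is exact at position $i<\kappa(j)$ in degrees greater than $v+i$. Choose an ample line bundle $\mathcal L$ on $Y$ such that $\mathcal N\otimes\mathcal L$ is globally generated and $H^1(Y,\mathcal Z\otimes\mathcal L)=0$ for the finitely many sheaves $\mathcal Z$ of cycles of these complexes. Put
$$N=H^0(Y,\mathcal N\otimes\mathcal L).$$
Then (i) holds for the fixed sequence. By semicontinuity it holds for a general one.

For (ii), take any transversal sequence, the corresponding $U_0$, and $W=\langle y_1,\ldots,y_j\rangle$. The Koszul homology in question vanishes in degrees above $w+i$. In degree $w+i$ it is
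$$\coker\Big(\bigwedge\nolimits^{i+1}W\otimes N_{w-1}\To\bigwedge\nolimits^iW\otimes N_w\Big).$$
Evaluation at $U_0$ is a surjection $N\to N_{U_0}$. So this cokernel maps onto the corresponding one for $N_{U_0}$, which is non-zero by \eqref{high}.
\end{proof}

For $j=n$, statement (i) says that the minimal free resolution $F_\bullet$ of $N$ has $F_i$ generated in degree $v+i$ for all $i<|\Lambda|$. The next lemma turns Koszul homology into local cohomology.

\begin{Lemma}
Let $F_\bullet$ be the minimal free resolution of a module $N$ of finite length, and let $E=\coker(F_{q+1}\to F_q)$. If $y_1,\ldots,y_j$ are linearly independent and $0\le i<n-j$, then
$$H^i(E^{(j)})\cong H_{q-i}(y_1,\ldots,y_j;N).$$
\end{Lemma}

\begin{proof}
The complex $F_\bullet^{(j)}$ has homology $H_a=H_a(y_1,\ldots,y_j;N)$, of finite length. Put $C_a=\coker(F^{(j)}_{a+1}\to F^{(j)}_a)$. Then $C_0=H_0$ and $C_q=E^{(j)}$, and for $a\ge1$ we have exact sequences
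$$0\To H_a\To C_a\To F^{(j)}_{a-1}\To C_{a-1}\To0.$$
Since $F^{(j)}_{a-1}$ has depth at least $n-j$, we get $H^0(C_a)=H_a$ and $H^i(C_a)\cong H^{i-1}(C_{a-1})$ for $1\le i<n-j$. The assertion follows by induction.
\end{proof}

\section{Cohomological invariants and reduction number}

\begin{Theorem}
Let $d\ge1$, $e_i,f_i\in\mathbb Z\cup\{-\infty\}$ for $0\le i\le d$, and $r\in\mathbb Z$. Then $(e;f;r)$ is the triple of a $d$-dimensional standard graded $k$-algebra if and only if\par\smallskip
{\rm (i)} $e_0=f_0$, $e_1=f_1$, and $e_i\le f_i\le\max\{e_i,f_{i-1}\}$ for $2\le i\le d$,\par\smallskip
{\rm (ii)} $e_d\ge0$ and $f_d\le r\le\max\{e_0,\ldots,e_d\}$,\par\smallskip
{\rm (iii)} whenever $i<d$ and $f_i\ne-\infty$, we have $f_i\ge1$ and $r\ge1$, and also $f_{i+1}\ge1$ if $e_i=-\infty$.
\end{Theorem}

Necessity follows from Theorem 1.3 and Lemma 1.4, because $H^i(R)=0$ excludes associated primes of dimension $i$. For sufficiency we shall glue algebras of four kinds.

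Put $A=k[x_1,\ldots,x_d]$. Its triple has $e_d=f_d=r=0$, and all other entries are $-\infty$. Call a $d$-dimensional standard graded algebra {\em augmented} if it is equipped with a graded surjection onto $A$.

\begin{Lemma}
{\rm (i)} If $R$ and $R'$ are augmented, then so is $R\times_AR'$. Its triple is the entrywise maximum of the triples of $R$ and $R'$.\par\smallskip
{\rm (ii)} If $M\ne0$ is an $A$-module generated in degree $1$, then the trivial extension $A\ltimes M$ is augmented. Its triple is the entrywise maximum of the triples of $A$ and $M$; in particular $r=1$.\par\smallskip
{\rm (iii)} If $R$ is augmented, then $R[z]$ is augmented over $A[z]$. Its triple is $(-\infty,e_0,\ldots,e_d;\,-\infty,f_0,\ldots,f_d;\,r)$, where $(e;f;r)$ is the triple of $R$.
\end{Lemma}

\begin{proof}
Let $R$ be augmented with kernel $M$. The ideal $M$ is generated by linear forms. For general $y_1,\ldots,y_d$ in $R$, the subring $A'=k[y_1,\ldots,y_d]$ maps isomorphically onto $A$. So $R=A'\oplus M$ as a finite $A'$-module. By \eqref{triple}, the triple of $R$ is the maximum of the triples of $A$ and $M$.

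For $R\times_AR'$ the kernel is $M\oplus M'$, so the algebra is again standard graded, and general forms project to general forms of $R$ and $R'$. This gives (i). In (ii) we have $M^2=0$, so $A'$ acts on $M$ through the isomorphism $A'\cong A$. Assertion (iii) follows from \eqref{triple}, since $H^{i+1}(R[z])\cong H^i(R)\otimes z^{-1}k[z^{-1}]$ and $R[z]/(y_1)\cong R$.
\end{proof}

We shall use that a Cohen-Macaulay module $M$ of dimension $i$ has $e_i=f_i=\reg M$, while all other $e_l$ and $f_l$ are $-\infty$.

\begin{Lemma}
Let $c\ge1$. There are augmented algebras with the following triples, where the entries not listed are those of $A$.\par\smallskip
{\rm (A)} For $0\le i\le d$: $e_i=f_i=c$ and $r=c$.\par\smallskip
{\rm (B)} For $0\le i<d$: $e_i=f_i=c$ and $r=1$.\par\smallskip
{\rm (C)} For $1\le s<d$: $e_s=c$, $f_s=\cdots=f_d=c$ and $r=c$.\par\smallskip
{\rm (D)} For $1\le s<t\le u\le d$ with $t<d$, and any integer $v\le0$, with $v=0$ if $u=d$:
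$$e_s=c,\quad e_u=v,\quad f_s=\cdots=f_t=c,\quad f_l=1\ \ (t<l\le u),\quad r=1.$$
\end{Lemma}

\begin{proof}
(A) Let $\mathfrak z=(z_0,\ldots,z_d)$ and
$$R=A[z_0,\ldots,z_d]/\big(\mathfrak z^{c+1}+(x_{i+1},\ldots,x_d)\mathfrak z\big).$$
The ideal $\mathfrak zR$ is a Cohen-Macaulay module of dimension $i$ and regularity $c$. This gives $e$ and $f$, and $r\le c$. The quotient $k[z_0,\ldots,z_d]/\mathfrak z^{c+1}$ of $R$ remains non-zero in degree $c$ modulo any $d$ linear forms, so $r=c$.

(B) Take $A\ltimes M$ with $M=\big(A/(x_{i+1}^c,x_{i+2},\ldots,x_d)\big)(-1)$.

In (C) and (D) we may assume that $s=1$, by Lemma 3.2(iii).

(C) Let $Z_1,\ldots,Z_{d^2}$ be variables of degree $0$. Let $R$ be the subalgebra of $A[Z]/(Z)^{c+1}$ generated by all $x_l$ and $x_lZ_h$, augmented by $Z\mapsto0$. As an $A$-module, $R$ is a direct sum of copies of the ideals $(x_1,\ldots,x_d)^l$, $0\le l\le c$. Since $d\ge2$, we get $e_1=c$, $e_d=0$, and $e_i=-\infty$ otherwise.

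Write $y_i=\sum_lx_l(\alpha_{il}+\lambda_{il})$ for $i<d$, with $\alpha_{il}\in k$ and $\lambda_{il}$ linear in $Z$. There are fewer than $d^2$ forms $\lambda_{il}$, so a non-zero substitution $Z_h\mapsto\beta_h\theta$ kills all of them. Likewise, a non-zero substitution $x_l\mapsto\gamma_lx$ kills the $d-1$ forms $\sum_l\alpha_{il}x_l$. Thus $R^{(d-1)}$ maps onto the subalgebra of $k[x,\theta]/(\theta^{c+1})$ generated by $x$ and $x\theta$. This subalgebra is isomorphic to $k[x,z]/(z^{c+1})$. As $H^1$ is right exact on modules of dimension at most one, $f_d\ge c$. Theorem 1.3 now gives $c=f_1\ge f_2\ge\cdots\ge f_d\ge c$, and Lemma 1.4(i) gives $r=c$.

(D) Put $q=\max\{u,t+1\}\le d$ and $P=A/(x_{q+1},\ldots,x_d)$. Apply Proposition 2.1 over $P$ with $\Lambda=\{t,t+1\}$, the given $v$, and $w=c-1$. The resulting module has a presentation
$$P(-v-1)^b\To P(-v)^a\To N\To0.$$
Moreover, $\delta(N^{(j)})=c-1$ for $j<t$, and $\delta(N^{(j)})\le v$ for $j\ge t$.

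If $u>t$, put $T=P(-v)^a$. If $u=t$, let $T$ be the cokernel of a non-singular $a\times a$ submatrix of the presentation matrix; one exists because $N$ has finite length. In both cases $T$ is Cohen-Macaulay of dimension $u\ge2$ and regularity $v$, and is generated in degree $v$. The kernel $L$ of $T\to N$ is generated in degree $v+1\le1$. Hence $M=L_{\ge1}$ is generated in degree $1$.

The module $Q=T/M$ has finite length. It agrees with $T$ in degrees $\le0$ and with $N$ in degrees $\ge1$. The only non-zero local cohomology modules of $M$ are $H^1(M)\cong Q$ and $H^u(M)\cong H^u(T)$. So $e_1(M)=c$ and $e_u(M)=v$.

Let $j<u$. The map $M^{(j)}\to T^{(j)}$ has a kernel of finite length and cokernel $Q^{(j)}$, and $H^0(T^{(j)})=0$. This gives an exact sequence
$$0\To Q^{(j)}\To H^1(M^{(j)})\To H^1(T^{(j)})\To0.$$
The last module vanishes in degrees $\ge0$. The first agrees with $N^{(j)}$ in positive degrees, and with $T^{(j)}$ in degree $0$, where it is non-zero. Therefore
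$$f_{j+1}(M)=1+\max\{0,\delta(N^{(j)})\},$$
which is $c$ for $j<t$ and $1$ for $t\le j<u$. For $j\ge u$ the module $M^{(j)}$ has finite length, so $f_{j+1}(M)=-\infty$. By Lemma 3.2(ii), $A\ltimes M$ has the required triple.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem 3.1]
Let $(e;f;r)$ satisfy (i)--(iii). If $r=0$, it is the triple of $A$. Assume that $r\ge1$. Call an augmented algebra {\em allowed} if its triple is entrywise at most $(e;f;r)$. The algebra $A$ is allowed. By Lemma 3.2(i), it suffices to show that each finite entry of $(e;f;r)$ is attained by an allowed algebra.

Choose $i$ with $e_i\ge r$. Then (A) with $c=r$ is allowed and attains $r$. The entry $e_d\le r$ is attained by $A$, or by (A) with $i=d$ and $c=e_d$. An entry $e_i\ge1$ with $i<d$ is attained by (B). By (iii), these algebras also attain every finite $f_i$ with $f_i=e_i$.

It remains to attain $f_t$ when $f_t>e_t$, and $e_t$ when $t<d$ and $-\infty<e_t\le0$. In the latter case $f_t>e_t$ too, by (iii). So let $f_t>e_t$ and put $c=f_t$. Then $t\ge2$ and $c\ge1$. Let $s<t$ be the largest index with $e_s=f_s$. By (i), $s\ge1$ and
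$$e_s=f_s\ge f_{s+1}\ge\cdots\ge f_t=c.$$
If $t=d$, then $c\le r$, so (C) is allowed and attains $f_d$. If $t<d$, let $u\ge t$ be the least index with $e_u\ne-\infty$, and put $v=\min\{e_u,0\}$. Repeated use of (iii) gives $f_l\ge1$ for $t<l\le u$. Thus (D) is allowed. It attains $f_t$, and it attains $e_t$ if $-\infty<e_t\le0$.
\end{proof}

In particular, the condition $f_i>f_{i-1}$ in Theorem 1.3(ii) is the exact one, except when $i=d$ and $f_d=0$, where $e_d=0$ is forced.

\begin{Corollary}
Let $(f_0,\ldots,f_d)$ be the sequence of some ideal, and suppose that $-\infty<f_i\le f_{i-1}$ for some $i\ge2$. Let $c\le f_i$ be any integer, with $c\ge0$ if $i=d$. Then there is an ideal with the same sequence $f$ and with $e_i=c$.
\end{Corollary}

\begin{proof}
Apply Theorem 3.1 with $e_i=c$, $e_l=f_l$ for $l\ne i$, and $r=\max f_l$.
\end{proof}

\noindent{\em Example.} Let $d=4$ and $f=(-\infty,10,1,2,3)$. The only extremal index is $1$, so the equalities of [BCP] and [T2] give just $e_0=-\infty$ and $e_1=10$. Theorem 3.1 shows that $e_3=2$ and $e_4=3$ as well. It also shows that the pairs $(e_2,r)$ which occur are exactly those with $-\infty\le e_2\le1$ and $3\le r\le10$.

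\section{Prime ideals of height two}

Let $R$ be the homogeneous coordinate ring of a locally Cohen-Macaulay projective variety, and let $d=\dim R\ge2$. By \eqref{triple}, the triple of $R$ is part of the array
$$c_{p,j}=\rho_p(R^{(j)})\qquad(p,j\ge0,\ p+j\le d).$$
This array has the following properties:\par\smallskip
(a) $c_{p+1,j}\le c_{p,j+1}\le\max\{c_{p,j},c_{p+1,j}\}$ for $p+j<d$,\par\smallskip
(b) $c_{0,0}=-\infty$ and $c_{d,0}\ne-\infty$,\par\smallskip
(c) if $p+j<d$ and $c_{p,j}\ne-\infty$, then $c_{p,j+1}\ne-\infty$.\par\smallskip
\noindent Indeed, (a) is \eqref{ineq} and (b) is clear. Property (c) follows from \eqref{ses} and Nakayama's lemma, since $H^p(R^{(j)})$ has finite length for $p+j<d$. Up to translation there are no other restrictions.

\begin{Theorem}
Let $d\ge2$, and let $(c_{p,j})$ be an array in $\mathbb Z\cup\{-\infty\}$ satisfying {\rm (a)--(c)}. For every sufficiently large $m$ there is a homogeneous prime ideal $I\subset S=k[x_1,\ldots,x_{d+2}]$ of height two such that, for $R=S/I$ and general linear forms,
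$$\rho_p(R^{(j)})=c_{p,j}+m\qquad(p+j\le d).$$
The variety defined by $I$ is normal and locally Cohen-Macaulay, and it is smooth if $d\le4$.
\end{Theorem}

\begin{proof}
Put $n=d+2$ and $g=c_{d,0}+2$, and let $\mu$ be the least finite entry of the array. For a module $E$ put $b_{p,j}(E)=a_{p+1}(E^{(j)})+p$.

{\em Step 1: one module for each entry.} Fix a position $(p,j)$ with $c=c_{p,j}\ne-\infty$, excluding the positions with $p+j=d$ and $c=c_{d,0}$. By the second inequality in (a), we can choose $p_j=p,\ p_{j-1},\ldots,p_0$ with
$$p_l\in\{p_{l+1},\,p_{l+1}+1\}\quad\text{and}\quad c_{p_l,l}\ge c.$$
Put $s=p_0$. Then $s\ge1$ by (b), and $s\le p+j$. If $s=d$, then $p+j=d$ and $c\le c_{d,0}\le c$ by (a), which was excluded. So $1\le s\le d-1$. Define
$$\kappa(l)=s-p_l\quad(0\le l\le j),\qquad\kappa(l)=\kappa(j)+l-j\quad(j\le l\le n).$$
This function starts at $0$ and increases in steps of $0$ or $1$, and $\kappa(n)=s+n-p-j\ge s+2$. Let $N$ be given by Proposition 2.1 for this $\kappa$, with $v=\mu-s$ and $w=c-s$. Let $E$ be the module of Lemma 2.2 with $q=s+1$. It is locally free on the punctured spectrum, and its only non-zero local cohomology below $n$ is $H^{s+1}(E)=N$. Since $s+1<\kappa(n)$, it is generated in degree $v+s+1=\mu+1\le g-1$.

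We claim that $b_{p',j'}(E)\le c_{p',j'}$ whenever $p'+j'\le d$, with equality at $(p,j)$. By Lemma 2.2,
$$b_{p',j'}(E)=\delta\big(H_{s-p'}(y_1,\ldots,y_{j'};N)\big)+p'.$$
This is $-\infty$ unless $0\le s-p'\le j'$. There remain two cases.

If $0\le s-p'<\kappa(j')$, then $b_{p',j'}(E)\le v+s=\mu$. We have $c_{p',s-p'}\ge c_{s,0}>-\infty$ by (a). So $c_{p',j'}$ is finite by (c), and hence at least $\mu$.

If $\kappa(j')\le s-p'\le j'$, then $b_{p',j'}(E)=w+s=c$. This case includes $(p,j)$. The function $l\mapsto s+l-\kappa(l)$ starts at $s$ and increases in steps of $0$ or $1$. It equals $p_l+l$ for $l\le j$ and is constant for $l\ge j$. Since $s\le p'+j'\le s+j'-\kappa(j')$, there is $l\le\min\{j,j'\}$ with $p_l+l=p'+j'$. The first inequality in (a) gives $c_{p',j'}\ge c_{p_l,l}\ge c$. This proves the claim.

Now let $E$ denote the direct sum of all these modules and of $h\ge2$ copies of $S(1-g)$. The free summands do not contribute to $b_{p,j}$ for $p+j\le d$. Hence
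\begin{equation}\label{bs}
c_{p,j}=\begin{cases}b_{p,j}(E)&\text{if }p+j<d,\\ \max\{b_{p,j}(E),\,g-2\}&\text{if }p+j=d.\end{cases}
\end{equation}

{\em Step 2: a Bourbaki sequence.} Let $\mathcal E$ be the vector bundle on $\mathbb P^{n-1}$ associated with $E$. Put $F=S(-g)^{\rank E-1}$, and take a general map $F\to E$. As $\mathcal E(g-1)$ is globally generated, the sections of $\mathcal E(g)$ generate the first order jets at every point. Therefore, in any characteristic, a general map is transversal to the rank strata (cf.~[K]): the jets at a given point which fail to be transversal have codimension greater than $n-1$. The strata where the rank drops by one and by two have codimensions $2$ and $6$. So the degeneracy scheme $X$ is empty or of pure codimension two, and it is smooth outside a closed set of codimension at least $6$ in $\mathbb P^{n-1}$.

By the Hilbert-Burch theorem, $X$ is locally Cohen-Macaulay and the cokernel sheaf is $\mathcal I_X(m)$, where $m=c_1(\mathcal E)+g(\rank E-1)$. Since $H^0(E)=H^1(E)=0$, taking global sections of all twists gives
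$$0\To F\To E\To I(m)\To0,$$
where $I$ is the saturated ideal of $X$. If $X$ were empty, this sequence would split, which is impossible because $E$ is generated in degrees less than $g$. Raising $h$ by one raises $m$ by one, so all large $m$ occur.

By Serre's criterion $X$ is normal, and it is smooth if $n-1\le5$. Put $R=S/I$. Since $n\ge4$, we have $H^1(R)_0\cong H^2(E)_{-m}$. The module $H^2(E)$ has finite length and does not depend on $h$, so this space is zero for large $m$. Then $X$ is connected, and $I$ is prime.

{\em Step 3: the linear sections.} Let $p+j\le d$. The modules $H_1(y_1,\ldots,y_j;R)$ and $H_2(y_1,\ldots,y_j;R)$ have finite length, because the forms are filter-regular on $R$, and $F^{(j)}$ has positive depth. Hence we have exact sequences
$$0\To F^{(j)}\To E^{(j)}\To I^{(j)}(m)\To0,$$
$$0\To H_1(y_1,\ldots,y_j;R)\To I^{(j)}\To S^{(j)}\To R^{(j)}\To0.$$
As $p+1<n-j$, the second gives $H^{p+1}(I^{(j)})\cong H^p(R^{(j)})$. The first then yields the exact sequence
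$$0\To H^{p+1}(E^{(j)})\To H^p(R^{(j)})(m)\To H^{p+2}(F^{(j)})\To H^{p+2}(E^{(j)}).$$
If $p+j<d$, then $H^{p+2}(F^{(j)})=0$. If $p+j=d$, this module has top degree $g-p-2$. In that degree $H^{p+2}(E^{(j)})$ vanishes, since $E^{(j)}$ is generated in degrees less than $g$ over a polynomial ring in $p+2$ variables. So in both cases $\rho_p(R^{(j)})-m$ equals the right-hand side of \eqref{bs}.
\end{proof}

\begin{Corollary}
Let $d\ge2$. Some translate of $(e;f;r)$ is the triple of a $d$-dimensional standard graded domain if and only if condition {\rm (i)} of Theorem 3.1 holds, $f_d\le r\le\max e_i$, $e_0=-\infty$, $e_d\ne-\infty$, and $f_i\ne-\infty$ implies $f_{i+1}\ne-\infty$ for $i<d$. In this case the translate by any large $m$ comes from a prime ideal of height two.
\end{Corollary}

\begin{proof}
The conditions are invariant under translation, and they are necessary by Theorem 1.3 and Lemma 1.4. Conversely, put $M_{p,j}=\max\{e_p,\ldots,e_{p+j}\}$ and
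$$c_{p,j}=\min\{f_{p+j},M_{p,j}\}\ \ (p\ge1),\qquad c_{0,j}=\min\big\{\max\{f_j,r\},M_{0,j}\big\}.$$
Condition (i) gives $f_{j+1}\le M_{1,j}$. Hence $c_{p,0}=e_p$, $c_{1,j}=f_{j+1}$ and $c_{0,d}=r$. Properties (b), (c) and the first inequality in (a) are immediate.

For the second inequality, put $i=p+j+1$ and suppose that $c=c_{p,j+1}>c_{p+1,j}$. Since $c_{p+1,j}\ge e_i$, we have $e_i<c\le M_{p,j+1}$, so $M_{p,j}\ge c$. If $p\ge1$, then $f_i\ge c>e_i$, and (i) gives $f_{i-1}\ge c$. If $p=0$, then $f_i=c_{1,j}<c$, so $r\ge c$. In either case $c_{p,j}\ge c$. Now apply Theorem 4.1 and \eqref{triple}.
\end{proof}

\noindent{\em Remark.} We have not determined the least translate that works for prime ideals, nor the least number of variables needed in Theorem 3.1. For $d\ge5$ we do not know whether the variety in Theorem 4.1 can be chosen smooth if higher codimension is permitted.

\section*{References}

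\noindent [BCP] D.~Bayer, H.~Charalambous and S.~Popescu, Extremal Betti numbers and applications to monomial ideals, J. Algebra 221 (1999), 497--512.\par
\noindent [BS] D.~Bayer and M.~Stillman, A criterion for detecting $m$-regularity, Invent. Math. 87 (1987), 1--11.\par
\noindent [CD] G.~Caviglia and A.~De Stefani, Decomposition of local cohomology tables of modules with large E-depth, arXiv:2003.09626.\par
\noindent [CS] G.~Caviglia and E.~Sbarra, Zero-generic initial ideals, arXiv:1303.5373.\par
\noindent [C] A.~Conca, Reduction numbers and initial ideals, Proc. Amer. Math. Soc. 131 (2003), 1015--1020.\par
\noindent [E] D.~Eisenbud, Commutative Algebra with a View Toward Algebraic Geometry, Springer, 1995.\par
\noindent [EFW] D.~Eisenbud, G.~Fl{\o}ystad and J.~Weyman, The existence of equivariant pure free resolutions, Ann. Inst. Fourier 61 (2011), 905--926.\par
\noindent [ES] D.~Eisenbud and F.-O.~Schreyer, Betti numbers of graded modules and cohomology of vector bundles, J. Amer. Math. Soc. 22 (2009), 859--888.\par
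\noindent [EG] E.~G.~Evans and P.~Griffith, Local cohomology modules for normal domains, J. London Math. Soc. (2) 19 (1979), 277--284.\par
\noindent [HS] J.~Herzog and E.~Sbarra, Sequentially Cohen-Macaulay modules and local cohomology, arXiv:math/0101082.\par
\noindent [HSV] J.~Herzog, L.~Sharifan and M.~Varbaro, The possible extremal Betti numbers of a homogeneous ideal, arXiv:1111.0442.\par
\noindent [HT] L.~T.~Hoa and N.~V.~Trung, Borel-fixed ideals and reduction number, J. Algebra 270 (2003), 335--346.\par
\noindent [Ho] M.~Hochster, Contracted ideals from integral extensions of regular rings, Nagoya Math. J. 51 (1973), 25--43.\par
\noindent [K] S.~Kleiman, Geometry on Grassmannians and applications to splitting bundles and smoothing cycles, Publ. Math. IH\'ES 36 (1969), 281--297.\par
\noindent [R] A.~P.~Rao, Liaison among curves in $\mathbb P^3$, Invent. Math. 50 (1979), 205--217.\par
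\noindent [Sb] E.~Sbarra, Upper bounds for local cohomology for rings with given Hilbert function, Comm. Algebra 29 (2001), 5383--5409.\par
\noindent [SS] E.~Sbarra and F.~Strazzanti, A rigidity property of local cohomology modules, arXiv:1511.02755.\par
\noindent [T1] N.~V.~Trung, Reduction exponent and degree bound for the defining equations of graded rings, Proc. Amer. Math. Soc. 101 (1987), 229--236.\par
\noindent [T2] N.~V.~Trung, Gr\"obner bases, local cohomology and reduction number, Proc. Amer. Math. Soc. 129 (2001), 9--18; arXiv:math/0210079.\par
\noindent [T3] N.~V.~Trung, Constructive characterization of the reduction numbers, Compositio Math. 137 (2003), 99--113.

\end{document}
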